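\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}

\title{Interrogating length spectra with Ptolemy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Parlier showed that $g^{154g}$ questions suffice to identify the length spectrum of a closed hyperbolic surface of genus $g$, and that the same number bounds the size of an isospectral family. We give a short and elementary proof of both results, with the same constant. Ptolemy's theorem takes the place of McShane's identity and of Przytycki's bound on systems of arcs.

\section{Introduction}

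The length spectrum $\Lambda(X)$ of a closed oriented hyperbolic surface $X$ is the increasing list of the lengths of its unoriented primitive closed geodesics, repeated according to multiplicity. We are concerned with two ways of measuring, in terms of the genus $g\geq2$ alone, how much this list says about $X$. Following Parlier \cite{Parlier}, a \emph{question} to an unknown spectrum $\Lambda$ consists of a finite list $\LL$ of numbers. The answer is the first entry of $\Lambda\setminus\LL$, the difference being taken with multiplicities. Each question may depend on the earlier answers.

\medskip
\noindent{\bf Problem 1:} \emph{After how many questions is $\Lambda$ known?}

\smallskip
\noindent{\bf Problem 2:} \emph{How many isometry classes can share one spectrum?}
\medskip

The second problem is the older one. Isospectral families are finite by McKean \cite{McKean}, and generically they consist of a single surface by Wolpert \cite{Wolpert}; see \cite{BLS} for a recent streamlined proof of the latter. Non-trivial families were found by Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada}, and Brooks, Gornet and Gustafson \cite{BGG} built families with $g^{c\log g}$ members. Buser \cite[Chapter 13]{Buser} gave the upper bound $e^{720g^2}$. Parlier improved on it, and answered the first problem, with the two theorems that we reprove here.

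\begin{theorem}\label{thm:questions}
For every $g\geq2$, the length spectrum of a closed hyperbolic surface of genus $g$ can be determined with at most $g^{154g}$ questions.
\end{theorem}

\begin{theorem}\label{thm:count}
For every $g\geq2$, at most $g^{154g}$ pairwise non-isometric closed hyperbolic surfaces of genus $g$ have the same length spectrum.
\end{theorem}

The plan is that of \cite{Parlier}. The surface is cut into pieces that can be read from the bottom of the spectrum, and the twists are then found from the first lengths that the pieces do not account for. The pieces come from a version of Parlier's curve and chain systems (see also \cite{Abadie}). We construct them from a single weighted Voronoi diagram, of the kind studied in \cite{Lutz,Zhu}. The final elimination of candidates is also Parlier's, and the separate treatment of very short curves goes back to Buser.

The main simplification is in the twists. In \cite{Parlier} they require a system of transversals for the longer curves and a topological classification of the shortest curve crossing a short one. Its two cases are then handled by Przytycki's theorem on arcs \cite{Przytycki} and by a generalized McShane identity \cite{McShane,Mirzakhani,TWZ}. None of this is needed here. Instead we count almost shortest orthogeodesics using Ptolemy's theorem, in a form modelled on Penner's relation between lambda lengths \cite{Penner}. One proposition then deals with all cut curves. It includes the case, which can arise when only $\Lambda(X)$ is given, where the first unexplained geodesic crosses two different short curves. Apart from basic hyperbolic geometry, we quote only the collar lemma and Buser's count of closed geodesics.

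\medskip
\noindent{\bf Organization.} Section \ref{sec:prelim} sets up notation and the formulas we use. Section \ref{sec:hex} produces the pieces, and Section \ref{sec:twist} recovers the twists. Theorem \ref{thm:count} is proved in Section \ref{sec:count} and Theorem \ref{thm:questions} in Section \ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Standard facts on geodesics, orthogeodesics and right-angled polygons can be found in \cite[Chapters 1--4]{Buser}. Throughout,
\[
h=g-1,\qquad u=2g-1=\cosh R .
\]
Thus a hyperbolic disk of radius $R$ has area $4\pi h$, which is the area of a surface of genus $g$. The length of a closed geodesic or orthogeodesic $a$ is $|a|$, and we put $\lambda(a)=\cosh(|a|/2)$. For disjoint lines $n,m$ in the hyperbolic plane we likewise put $\lambda(n,m)=\cosh(d(n,m)/2)$.

A closed surface of genus $g$ has at most $3h$ primitive closed geodesics of length at most $2\arcsinh1$. It has at most $he^{L+6}$ oriented closed geodesics of length at most $L$ that are not iterates of these \cite[Theorems 4.1.6 and 4.2.2, Lemma 6.6.4]{Buser}. Since $e^L\le4\cosh^2(L/2)$ and $2e^6+3<810$, this gives the following.

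\begin{lemma}[Buser]\label{lem:buser}
At most $810\,hx^2$ unoriented primitive closed geodesics $\gamma$ satisfy $\lambda(\gamma)\le x$.
\end{lemma}

A \emph{cut surface} $Y$ is the result of cutting a closed surface of genus $g$ along $k=k(Y)$ disjoint simple closed geodesics, each of length at most $2R$. We remember the orientation and which pair of boundary circles $\beta^+,\beta^-$ comes from each cut curve $\beta$, but not how they were glued. We have $k\le3h$, and $Y$ contains at most $6h$ disjoint simple orthogeodesics. By the collar lemma \cite[Theorem 4.1.1]{Buser}, the boundary circles have disjoint embedded collars of widths $w_\beta$, where $\cosh w_\beta=\coth(|\beta|/2)$. So an orthogeodesic from $\beta^\pm$ to $\beta'^{\pm}$ has length at least $w_\beta+w_{\beta'}$.

Parametrize the boundary circles by arc length, following the boundary orientation. A \emph{gluing} $X$ of $Y$ is given by a twist $\theta_\beta\in\mathbb R/|\beta|\mathbb Z$ for each $\beta$, with $x\in\beta^+$ identified to $\theta_\beta-x\in\beta^-$. An oriented closed geodesic of $X$ that crosses the cut curves $j\geq1$ times is homotopic to a unique cyclic \emph{word} $(a_1,s_1,\dots,a_j,s_j)$, and its length is at least $\sum|a_i|$. Here the $a_i$ are oriented orthogeodesics of $Y$ which are \emph{compatible}: $a_{i+1}$ starts on the partner of the circle where $a_i$ ends. The number $s_i$ is the signed distance by which one slides to the left, along a cut curve $\beta$, from the end $x$ of $a_i$ to the start $y$ of $a_{i+1}$. Thus
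\begin{equation}\label{eq:slide}
s_i\equiv\theta_\beta-x-y\pmod{|\beta|}.
\end{equation}
Conversely, every such word represents a closed geodesic with exactly $j$ crossings. By \eqref{eq:slide}, the numbers $x,y,s_i$ determine $\theta_\beta$.

The matrices
$D_p=\left(\begin{smallmatrix}\cosh(p/2)&\sinh(p/2)\\ \sinh(p/2)&\cosh(p/2)\end{smallmatrix}\right)$ and
$T_s=\left(\begin{smallmatrix}e^{s/2}&0\\0&e^{-s/2}\end{smallmatrix}\right)$
translate along perpendicular axes, and
\begin{equation}\label{eq:trace}
\tfrac12\operatorname{tr}(D_pT_sD_qT_t)=\cosh\tfrac{p+q}2\cosh\tfrac s2\cosh\tfrac t2+\cosh\tfrac{p-q}2\sinh\tfrac s2\sinh\tfrac t2 .
\end{equation}
Hence the geodesics with one and with two crossings satisfy
\begin{align}
\lambda(a,s)&=\lambda(a)\cosh\tfrac s2,\label{eq:once}\\
\lambda(a,s,b,t)&=P\cosh\tfrac s2\cosh\tfrac t2+Q\sinh\tfrac s2\sinh\tfrac t2,\label{eq:twice}
\end{align}
where $P=P(a,b)=\cosh\frac{|a|+|b|}2$ and $Q=\cosh\frac{|a|-|b|}2<P$.

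By a \emph{boundary line} we mean a lift of a boundary circle to the universal cover of a component of $Y$.

\begin{lemma}[Ptolemy inequality]\label{lem:ptolemy}
Let $n_1,n_2,n_3,n_4$ be distinct boundary lines in cyclic order, and let $\lambda_{ij}=\lambda(n_i,n_j)$. Then $\lambda_{13}\lambda_{24}\geq\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}$.
\end{lemma}

\begin{proof}
In the disk model the lines cut off disjoint arcs of the unit circle, running counterclockwise from $x_i$ to $y_i$, say. The cross-ratio formula for the distance between two lines reads
\[
\lambda_{ij}^2=\frac{|x_i-x_j|\,|y_i-y_j|}{|x_i-y_i|\,|x_j-y_j|}.
\]
Apply Ptolemy's theorem to the four points $x_i$ and to the four points $y_i$. Multiply the two identities and use $\sqrt{(p+q)(p'+q')}\geq\sqrt{pp'}+\sqrt{qq'}$.
\end{proof}

\section{Curves and hexagons}\label{sec:hex}

For an orthogeodesic $a$ joining boundary circles of lengths $l$ and $l'$, set
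\[
\kappa(a)=\cosh\tfrac l2\cosh\tfrac{l'}2+\cosh|a|\,\sinh\tfrac l2\sinh\tfrac{l'}2 .
\]
Note that $l$, $l'$ and $\kappa(a)$ determine $|a|$.

\begin{proposition}\label{prop:hex}
Every closed surface $X$ of genus $g$ is a gluing of a cut surface that is divided into $4h$ right-angled hexagons by $6h$ disjoint simple orthogeodesics $a$, for each of which
\[
\kappa(a)=\lambda(\gamma_a)\le2u^4
\]
for some primitive closed geodesic $\gamma_a$ of $X$.
\end{proposition}

\begin{proof}
By area, the shortest geodesic loop at any point has length at most $2R$, and this loop is simple. Cut $X$ along a maximal family of disjoint simple closed geodesics of length at most $2R$, and let $Z$ be a component of the result. For a boundary line $n$ covering a circle of length $l$, define
\[
f_n(x)=\sinh(l/2)\,\sinh d(x,n),\qquad x\in\tilde Z .
\]

We claim that $\min_nf_n\le\sinh^2R$ everywhere. This is clear within distance $R$ of the boundary. At any other point $x$ the shortest loop stays in $Z$, so by maximality it is homotopic to a boundary circle. For the corresponding line $n$ we get $\sinh(l/2)\cosh d(x,n)\le\sinh R$, and the claim follows since $\sinh R>1$.

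In the hyperboloid model each $f_n$ is a linear form. So the cells $V_n=\{f_n=\min_mf_m\}$ form an invariant, locally finite tiling of $\tilde Z$ by convex polygons. As $V_n$ contains $n$, it is swept out by perpendiculars to $n$. The edges between cells therefore project to a graph onto which $Z$ retracts, and the arcs dual to these edges cut $Z$ into disks, one for each vertex. Add diagonals in the disks whose vertex has valence more than three, and straighten all arcs to orthogeodesics. This gives a decomposition into hexagons, and there are $4h$ of them in all, by area.

Each arc $a$ lifts to the common perpendicular of two lines $n,m$ whose cells share a point $x$. The claim gives $\sinh(l/2)\cosh d(x,n)\le\sinh R\cosh R$, and similarly for $m$. Since $|a|\le d(x,n)+d(x,m)$,
\[
\kappa(a)\le\cosh^2R+\sinh^2R\cosh^2R+\sinh^4R\le2u^4 .
\]

Finally, let $A,B$ generate the stabilizers of $n,m$. By \eqref{eq:trace} with $q=-p$, one of $AB^{\pm1}$ represents a closed geodesic $\gamma_a$ with $\lambda(\gamma_a)=\kappa(a)$. It lies in the pair of pants spanned by $a$ and the circle or circles that $a$ joins. In free generators $v,z$ of the group of this pair of pants it is $vz^{\pm1}$ (two circles) or $vz(zv)^{\pm1}$ (one circle). None of these is a proper power, so $\gamma_a$ is primitive.
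\end{proof}

\section{Dealing with twists using Ptolemy's theorem}\label{sec:twist}

In this section $Y$ is any cut surface with $k\geq1$. Let $\alpha$ be a longest cut curve, and put
\[
\ell=|\alpha|,\qquad W=\cosh w_\alpha=\coth(\ell/2),\qquad c=2\,(1+2\pi h/\ell)^2\cosh^2\ell .
\]
Every orthogeodesic $a$ has $|a|\geq2w_\alpha$, that is, $\lambda(a)\geq W$. From \eqref{eq:twice} we have
\begin{equation}\label{eq:window}
\lambda(a,s,b,t)\le P(a,b)\cosh\ell\qquad\text{whenever }|s|,|t|\le\ell .
\end{equation}

\subsection{Short and almost shortest orthogeodesics}

\begin{lemma}\label{lem:return}
There is a compatible pair $(e,f)$ of orthogeodesics, with all endpoints on $\alpha^+\cup\alpha^-$, such that $P(e,f)\cosh\ell\le c$.
\end{lemma}

\begin{proof}
Grow disjoint embedded open annuli around $\alpha^+$ and $\alpha^-$ until neither width $\rho_\pm$ can be increased. By area, $\ell(\sinh\rho_++\sinh\rho_-)\le4\pi h$, and so $\cosh\rho_+\cosh\rho_-\le(1+2\pi h/\ell)^2$. It is therefore enough to find a pair with $P\le2\cosh\rho_+\cosh\rho_-\cosh\ell$.

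If the annuli touch each other, take for both $e$ and $f$ the resulting orthogeodesic from $\alpha^+$ to $\alpha^-$, which has length $\rho_++\rho_-$.

Otherwise the annulus around $\alpha^+$ touches itself or another boundary circle, of length $l\le\ell$. In the first case there is an orthogeodesic $e$ from $\alpha^+$ to itself with $\lambda(e)=\cosh\rho_+$. In the second, the orthogeodesic $e$ that goes from $\alpha^+$ once around that circle and back has $\lambda(e)=\sinh\rho_+\sinh(l/2)$, by the formula for right-angled pentagons. Either way $\lambda(e)\le\cosh\rho_+\cosh(\ell/2)$. Find $f$ at $\alpha^-$ in the same way, and use $P\le2\lambda(e)\lambda(f)$.
\end{proof}

\begin{lemma}\label{lem:almost}
Fix two boundary circles of $Y$, possibly equal, and let $\lambda_0$ be the least value of $\lambda$ on the oriented orthogeodesics from the first to the second. For $0<\varepsilon\le0.4$, let $\NN$ be the set of those with $\lambda^2\le(1+\varepsilon)\lambda_0^2$, and put $K=\varepsilon\lambda_0^2/W^2$.
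\begin{itemize}
\item[(i)] If $K<1$, then $\NN$ has at most $12h$ elements.
\item[(ii)] If the circles are distinct, then at most $6h(1+16K^2)$ elements of $\NN$ are simple.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that two lifts of elements of $\NN$ cross, one running from $n$ to $m$ and the other from $n'$ to $m'$. The four lines are distinct, since perpendiculars to one line do not cross. By Lemma \ref{lem:ptolemy},
\[
\lambda(n,m')\lambda(n',m)+\lambda(n,n')\lambda(m,m')\le(1+\varepsilon)\lambda_0^2 .
\]
The factors of the first product are at least $\lambda_0$, and those of the second are at least $W$. Hence
\begin{equation}\label{eq:cross}
\lambda(n,m'),\ \lambda(n',m)\le(1+\varepsilon)\lambda_0,\qquad \lambda(n,n'),\ \lambda(m,m')\le KW .
\end{equation}
This forces $K\geq1$. So if $K<1$, the orthogeodesics in $\NN$ are simple and disjoint. Each has at most two orientations, which proves (i).

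For (ii), fix $n',m'$ and count the lines $n$ allowed by \eqref{eq:cross}. The boundary lines other than $m'$ are linearly ordered. Put $\delta(x,y)=\lambda(x,y)/\bigl(\lambda(x,m')\lambda(y,m')\bigr)$. Lemma \ref{lem:ptolemy} for $m',x,y,z$ says that $\delta(x,z)\geq\delta(x,y)+\delta(y,z)$ when $y$ lies between $x$ and $z$. So if $j$ allowed lines lie on one side of $n'$, and $n$ is the farthest of them, then
\[
\frac{jW}{(1+\varepsilon)^2\lambda_0^2}\le\delta(n',n)\le\frac{KW}{\lambda_0^2},
\]
and $j\le2K$. There are thus at most $4K$ choices for $n$, and symmetrically for $m$. So each element of $\NN$ crosses at most $16K^2$ others. A maximal disjoint family of simple elements has at most $6h$ members, and every other simple element crosses one of them.
\end{proof}

\subsection{Finding one twist}

Let $\Lambda(Y)$ list the lengths of the primitive closed geodesics of $Y$, each pair $\beta^\pm$ being counted once. For a gluing $X$ of $Y$, the list
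\[
\Lambda'=\Lambda(X)\setminus\Lambda(Y)
\]
consists of the lengths of the primitive geodesics that cross the cut curves. Put
\[
M=2^{40}h^{13},\qquad \tau=2^{41}h^{14}.
\]
Call an entry $L$ of $\Lambda'$ \emph{low} if it is among the first $M$ entries and $\cosh(L/2)\le c$.

\begin{proposition}\label{prop:twist}
From $Y$ and the low entries of $\Lambda'$ one can write down at most $\tau$ pairs $(\beta,\theta)$, such that for at least one of them $\theta$ is the twist of $X$ along $\beta$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\ell\geq1/(21h^2)$.} The function $(1+2\pi h/\ell)\cosh\ell$ is convex in $\ell$. Evaluating it at $1/(21h^2)$ and at $2R$ gives $c\le35500\,h^6$, so $810\,hc^2\le M$.

Consider the words $(e,s,f,t)$ built on the pair from Lemma \ref{lem:return}. By \eqref{eq:slide}, $s-t$ is congruent modulo $\ell$ to a number $t_0\in(0,\ell]$ that depends only on $Y$. Take $s\in[0,\ell)$ and $t=s-t_0$. This geodesic is primitive because $s\neq t$, and its length is a low entry by \eqref{eq:window} and Lemma \ref{lem:buser}. By \eqref{eq:twice},
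\[
\lambda(e,s,f,t)=\tfrac{P+Q}2\cosh\bigl(s-\tfrac{t_0}2\bigr)+\tfrac{P-Q}2\cosh\tfrac{t_0}2 ,
\]
so each low entry allows at most two values of $s$. This leaves at most $2M\le\tau$ values of $\theta_\alpha$.

\medskip
\emph{Case 2: $\ell<1/(21h^2)$.} Now $c\le81h^2/\ell^2$ and $W\geq2/\ell$, whence
\begin{equation}\label{eq:thin}
c<W^3,\qquad c\sinh\ell<W^2,\qquad c^2\sinh^2(\ell/4)\le103\,h^4W^2 .
\end{equation}
Call two words with two crossings \emph{neighbors} if they differ only in one slide, and there by exactly one full turn of the cut curve. Let $\mu$ be the least number for which at least one of the following holds:
\begin{itemize}
\item[(a)] some geodesic with one crossing has $\lambda\le\mu$;
\item[(b)] some two neighbors both have $\lambda\le\mu$.
\end{itemize}
Every compatible pair $(a,b)$ carries two neighbors with all slides in $[-\ell,\ell]$. So \eqref{eq:window} gives
\begin{equation}\label{eq:mu}
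\mu\le P(a,b)\cosh\ell\qquad\text{for all compatible }(a,b),
\end{equation}
and $\mu\le c$ by Lemma \ref{lem:return}. A geodesic with three or more crossings has $\lambda\geq\cosh3w_\alpha\geq W^3>\mu$.

\smallskip
\emph{Few pairs $(a,b)$ occur up to $\mu$.} Suppose $\lambda(a,s,b,t)\le\mu$, so that $P(a,b)\le\mu$. Let $a_0$ be a shortest orthogeodesic with the same initial and terminal circles as $a$. By the convexity of $\log\cosh$ and by \eqref{eq:mu},
\[
\frac{\lambda(a)}{\lambda(a_0)}\le\frac{P(a,b)}{P(a_0,b)}\le\cosh\ell .
\]
Also $\lambda(a_0)\le P(a,b)/\lambda(b)\le c/W$. So $a$ lies in a set $\NN$ as in Lemma \ref{lem:almost}, with $\varepsilon=\sinh^2\ell$ and, by \eqref{eq:thin}, with $K<1$. The same holds for $b$. The two circles of $a$ determine those of $b$. Hence $(a,b)$ belongs to a set that depends only on $Y$ and has at most
\[
F=(6h)^2(12h)^2=5184\,h^4
\]
elements.

\smallskip
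\emph{Few geodesics lie below $\mu$.} For fixed $a,b,t$, formula \eqref{eq:twice} can be written
\begin{equation}\label{eq:row}
\lambda(a,s,b,t)=C\cosh\tfrac{s-s_0}2,\qquad C^2=P^2+(P^2-Q^2)\sinh^2\tfrac t2,\qquad\tanh\tfrac{|s_0|}2<\tfrac QP .
\end{equation}
Let $\beta$ be the curve along which $s$ slides. Both $|a|$ and $|b|$ are at least $w_\alpha+w_\beta$, so
\[
P/Q\geq\cosh\min(|a|,|b|)\geq W\coth(|\beta|/2)\geq2\coth(|\beta|/2)\geq\coth(|\beta|/4).
\]
Thus $|s_0|<|\beta|/2$.

A crossing geodesic with $\lambda<\mu$ has exactly two crossings, and it is strictly shorter than all its neighbors, by the definition of $\mu$. So $|s-s_0|<|\beta|/2$, and then $|s|<|\beta|$. By \eqref{eq:slide} this leaves at most two values for $s$, and likewise for $t$. There are therefore at most $4F$ such oriented geodesics, and at most $2F$ unoriented ones. Consequently, the length of any primitive crossing geodesic with $\lambda\le\mu$ equals one of the first $2F+1$ entries of $\Lambda'$, and that entry is low.

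\smallskip
\emph{Suppose (a) holds.} Let $(a,s)$ be the geodesic, with $a$ running from $\beta^+$ to $\beta^-$. It is a shortest geodesic with one crossing. So its trace on $Y$ is a shortest path between its endpoints, and $a$ is simple. If $a_0$ is a shortest orthogeodesic from $\beta^+$ to $\beta^-$, then \eqref{eq:once} gives
\[
\lambda(a_0)\le\lambda(a)\le\mu\le\min\{c,\ \lambda(a_0)\cosh(\ell/4)\}.
\]
Lemma \ref{lem:almost}(ii) applies with $\varepsilon=\sinh^2(\ell/4)$, and $K\le103h^4$ by \eqref{eq:thin}. By \eqref{eq:once}, the arc $a$ and the length of the geodesic determine $s$ up to sign. Choosing $\beta$, the arc, the entry and the sign, we get at most
\[
3h\cdot6h(1+16\cdot103^2h^8)\cdot(2F+1)\cdot2<2^{36}h^{14}
\]
possibilities for $(\beta,\theta_\beta)$.

\smallskip
\emph{Suppose (a) fails.} Then (b) holds for two words $(a,s,b,t)$ and $(a,s+|\beta|,b,t)$. Both are primitive, since otherwise a geodesic with one crossing would be shorter. By \eqref{eq:row} their values of $\lambda$ are $C\cosh x$ and $C\cosh(x+|\beta|/2)$ for some $x$. The ratio of these two numbers is strictly increasing in $x$. So they determine $x$, then $C$, and then $|t|$. Choosing $(a,b)$, the two entries and the sign of $t$, we get at most
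\[
F(2F+1)^2\cdot2<1.1\cdot2^{40}h^{12}
\]
possibilities for the second curve crossed and its twist.

The two lists together have fewer than $\tau$ items.
\end{proof}

\section{Counting isospectral surfaces}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix a spectrum $\Lambda$, and put $N_1=810\,hu^2$ and $N_2=3240\,hu^8$. We first list the cut surfaces that Proposition \ref{prop:hex} can produce from a surface with this spectrum.

The hexagons are assembled according to a pairing of $12h$ sides, and there are $(12h-1)!!\le(6h)^{6h}$ such patterns. A pattern determines the number $2k$ of boundary circles and the number $p$ of components that are pairs of pants. Any other component has at most $2|\chi|$ boundary circles, so
\[
2k\le3p+2(2h-p),\qquad\text{that is,}\qquad k\le2h+p/2 .
\]
Given the pattern, the cut surface is determined by three choices:
\begin{itemize}
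\item the pairing of the circles, in at most $(2k-1)!!\le(3h)^k$ ways;
\item the lengths of the $k$ cut curves, which are among the first $N_1$ entries of $\Lambda$;
\item the lengths $|\gamma_a|$ for the $6h-3p$ arcs $a$ outside the pairs of pants, which are among the first $N_2$ entries of $\Lambda$.
\end{itemize}
Here we used Lemma \ref{lem:buser}, and the facts that a pair of pants is determined by its boundary lengths and a right-angled hexagon by three alternate sides. Discard the choices that do not define a cut surface, and call the remaining list $\mathcal Y$.

Now apply Proposition \ref{prop:twist} to each $Y\in\mathcal Y$, using $\Lambda\setminus\Lambda(Y)$ for $\Lambda'$. Gluing one curve in each of the listed ways gives at most $\tau$ cut surfaces with one cut curve fewer. Every gluing of $Y$ with spectrum $\Lambda$ is a gluing of one of these. Repeat until no cut curve is left. We obtain a list of closed surfaces that contains every surface with spectrum $\Lambda$. Since $3hN_1\tau\le N_2^6$, the count is largest for $p=0$, and the list has size at most
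\begin{equation}\label{eq:N}
\sum_{Y\in\mathcal Y}\tau^{k(Y)}\le N:=(6h)^{6h}\,N_2^{6h}\,(3hN_1\tau)^{2h}\le\bigl(2^{190}h^{44}u^{52}\bigr)^h .
\end{equation}

It remains to compare constants. We check the slightly stronger inequality $3N\le g^{154g}$, for which it is enough that
\[
154\,\tfrac gh\log_2g-44\log_2h-52\log_2u\geq192 .
\]
For $g=2,\dots,8$ the integer parts of the left side are $225$, $201$, $194$, $194$, $195$, $198$, $201$. For $g\geq9$ the left side is at least $(58+154/h)\log_2g-52$, which is increasing in this range and exceeds $192$ at $g=9$.
\end{proof}

For large genus, \eqref{eq:N} gives $N\le g^{(96+o(1))g}$.

\section{Questioning a length spectrum}\label{sec:questions}

\begin{proof}[Proof of Theorem \ref{thm:questions}]
For any finite list $\LL$, the first $j$ entries of $\Lambda\setminus\LL$ can be found with $j$ questions, by adding each answer to $\LL$ in turn. We use this to carry out the construction of Section \ref{sec:count}.

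The list $\mathcal Y$ costs $N_2\le N$ questions. To apply Proposition \ref{prop:twist} to a cut surface $Y$, let $\LL$ be the finite list of entries $L$ of $\Lambda(Y)$ with $\cosh(L/2)\le c$, and ask for the first $M$ entries of $\Lambda\setminus\LL$. The answers with $\cosh(L/2)\le c$ are exactly the low entries. Starting from a member of $\mathcal Y$ with $k$ cut curves, the proposition is applied at most $1+\tau+\dots+\tau^{k-1}$ times. As $M\le\tau/2$, this costs at most $\tau^k$ questions. By \eqref{eq:N}, after at most $2N$ questions we hold a list of at most $N$ closed surfaces, one of which has spectrum $\Lambda$.

Suppose two surfaces on the list have different spectra. Let $\LL$ be the longest initial segment that these spectra share, and ask for the first entry of $\Lambda\setminus\LL$. The two surfaces predict different answers. Discard each one whose prediction is wrong; a surface with spectrum $\Lambda$ is never discarded. After fewer than $N$ such questions all remaining surfaces have the same spectrum, and it is $\Lambda$. In total we have asked at most $3N\le g^{154g}$ questions.
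\end{proof}

\end{document}
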